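\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\opsl}{\mathrm{sl}_2(\mathbb{C})}
\newcommand{\opId}{\mathrm{Id}}
\newcommand{\zb}{\overline{z}}
\DeclareMathOperator{\opIm}{Im}
\DeclareMathOperator{\opRe}{Re}
\DeclareMathOperator{\opDet}{Det}

\title[The finite type property under Durham conditions]
{A short proof of the finite type property for the sinh-Gordon equation with Durham boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kilian--Smith's theorem that a periodic solution of the elliptic sinh-Gordon equation over a strip satisfies the Durham boundary conditions if and only if it has a polynomial Killing field satisfying the Sklyanin condition. The field is obtained by interpolating the monodromy at finitely many real values of the spectral parameter.
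\end{abstract}

\maketitle

\section{CMC surfaces and the sinh-Gordon equation}

Away from its umbilic points, a surface of non-zero constant mean curvature (CMC) in $\R^3$ has, after rescaling, conformal coordinates $z=x+iy$ in which its metric is $e^{2\omega}dzd\zb$, where $\omega$ is a real solution of the \textsl{elliptic sinh-Gordon equation}
\begin{equation}\label{SinhGordon}
\omega_{z\zb}+\frac18\sinh(2\omega)=0.
\end{equation}
Tori give rise to doubly-periodic solutions. Pinkall--Sterling showed in \cite{PS} that all such solutions are of finite type, and Hitchin obtained the analogous result for harmonic tori in the $3$-sphere in \cite{Hitchin}. It is this property that allowed Bobenko to express CMC tori in terms of theta functions in \cite{Bobenko}.

CMC annuli with free boundary in a ball give rise instead to singly-periodic solutions over a strip, subject to a non-linear boundary condition. Kilian--Smith proved in \cite{KS} that these solutions are also of finite type. The object of this note is to give a simpler proof of their result.

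\section{Solutions of finite type}

We keep the conventions of \cite{KS}. Let $\Omega:=\R\times[-T,T]$. Functions over $\Omega$ are taken to be smooth up to the boundary, and \textsl{periodic} means invariant under $z\mapsto z+\ell$, for a fixed $\ell>0$. For $\lambda,\gamma\in\C^*$, the \textsl{Lax pair} of $\omega:\Omega\to\R$ is the $1$-form $\alpha(\lambda,\gamma):=\alpha_zdz+\alpha_{\zb}d\zb$, where
\begin{equation}\label{LaxPair}
\alpha_z:=\frac14\begin{pmatrix}2\omega_z&i\lambda^{-1}e^{\omega}\\ i\gamma e^{-\omega}&-2\omega_z\end{pmatrix}
\quad\text{and}\quad
\alpha_{\zb}:=\frac14\begin{pmatrix}-2\omega_{\zb}&i\gamma^{-1}e^{-\omega}\\ i\lambda e^{\omega}&2\omega_{\zb}\end{pmatrix}.
\end{equation}
Equation \eqref{SinhGordon} is the flatness condition $d\alpha+\alpha\wedge\alpha=0$. A \textsl{polynomial Killing field} of $\omega$ is a finite sum
\begin{equation*}
\Phi(\lambda,\gamma)=\sum_{m,n\in\Z}\Phi_{m,n}\lambda^m\gamma^n,\qquad \Phi_{m,n}\in C^\infty(\Omega,\opsl),
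\end{equation*}
which is not identically zero and which, for all $\lambda$ and $\gamma$, solves
\begin{equation}\label{Killing}
d\Phi=[\Phi,\alpha].
\end{equation}
A solution of \eqref{SinhGordon} is of \textsl{finite type} when it has such a field (c.f. \cite{BFPP}).

\section{Durham boundary conditions}

Fix real constants $A$ and $B$ for each component of $\partial\Omega$. No relation is assumed between the constants of the two components. The \textsl{Durham boundary conditions} (see \cite{CDRS}) require that, along $\partial\Omega$,
\begin{equation}\label{Durham}
\omega_y=Ae^\omega+Be^{-\omega}.
\end{equation}
Free boundary annuli satisfy them with $B=0$ (see \cite[Section 3]{KS}).

\begin{theorem}[Kilian--Smith]\label{FiniteType}
Every periodic solution $\omega:\Omega\to\R$ of \eqref{SinhGordon} which satisfies the Durham boundary conditions is of finite type.
\end{theorem}

This is a consequence of a more precise statement. To each boundary component is attached \textsl{Sklyanin's $K$-matrix} (see \cite{Sklyanin})
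\begin{equation}\label{KMatrix}
K(\lambda,\gamma):=\begin{pmatrix}4A\gamma-4B\lambda&\lambda\gamma^{-1}-\gamma\lambda^{-1}\\ \lambda\gamma^{-1}-\gamma\lambda^{-1}&4A\gamma^{-1}-4B\lambda^{-1}\end{pmatrix}.
\end{equation}
Writing $X^*:=\overline{X}^t$, we say that $\Phi$ satisfies the \textsl{Sklyanin condition} if, along $\partial\Omega$ and for all $\lambda,\gamma\in\C^*$,
\begin{equation}\label{Sklyanin}
K(\lambda,\gamma)\Phi(\lambda,\gamma)=\Phi(\overline{\lambda},\overline{\gamma})^*K(\lambda,\gamma).
\end{equation}

\begin{theorem}[Kilian--Smith]\label{Main}
A periodic solution $\omega:\Omega\to\R$ of \eqref{SinhGordon} satisfies the Durham boundary conditions if and only if it has a polynomial Killing field which satisfies the Sklyanin condition.
\end{theorem}

\begin{remark}
Theorem \ref{Main} is proven in Section \ref{Polynomial}.
\end{remark}

To our knowledge, the only earlier proof is that of \cite{KS} and its preliminary version \cite{KSFrench}. The later papers \cite{Kilian} and \cite{Smith} take the result as their starting point. That proof begins with the formal series given by the Pinkall--Sterling recursion. Uniqueness results for formal Killing fields, over the strip and over its boundary, show that this series satisfies \eqref{Sklyanin}. Its coefficients are then controlled by means of four successive finite-dimensional spaces, and it is finally truncated, with a separate argument for one exceptional case.

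We use no formal series. For real $\lambda$, a linear change of variables turns \eqref{Killing} and \eqref{Sklyanin} into an eigenvalue problem
\begin{equation*}
\mathcal{D}_0w=(\lambda+\lambda^{-1})\mathcal{D}_1v,
\end{equation*}
whose boundary conditions do not involve $\lambda$, and whose right hand side involves only a single real component $v$ of the unknown $w$. The monodromy solves this problem for each $\lambda$ in an interval, and $v$ always lies in one finite-dimensional space. Any linear relation between these functions $v$ then yields the required field through the explicit formula \eqref{Interpolation}.

Several ingredients are borrowed. The use of the finite-dimensional kernel of the linearised equation is due to Pinkall--Sterling, and the idea of playing the monodromy at several values of $\lambda$ against a single elliptic equation goes back to Hitchin. From \cite{KS} we take the gauge transformation of Section \ref{RealParameters}, the Robin condition of Section \ref{RobinProblem}, and the idea of reading the converse off an extreme coefficient. The combinations which we call $f$ and $g$, together with their boundary relations, also appear there, coefficient by coefficient, in Sections 9 and 10. The $K$-symmetry of the frame used in Section \ref{Monodromy} is a form of \cite[Lemma 1.2]{Kilian}. Finally, passing from a linear relation between squared eigenfunctions to a polynomial Lax matrix is a classical device of finite-gap theory (c.f. \cite{Moser}). Our contribution is the eigenvalue problem above and its use in place of the formal series. None of the results just mentioned is assumed in what follows.

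\section{Real spectral parameters}\label{RealParameters}

From now on, $\omega$ is a periodic solution of \eqref{SinhGordon}. We first dispose of $\gamma$. Denote $\alpha(\lambda):=\alpha(\lambda,1)$, $K(\lambda):=K(\lambda,1)$ and $\Lambda:=\R\setminus\{0,\pm1\}$. For $\lambda\in\Lambda$, we call $X:\Omega\to\opsl$ a \textsl{$\lambda$-field} if
\begin{equation*}
dX=[X,\alpha(\lambda)]\ \text{over}\ \Omega\qquad\text{and}\qquad K(\lambda)X\ \text{is Hermitian along}\ \partial\Omega.
\end{equation*}

\begin{lemma}\label{Reduction}
The solution $\omega$ has a polynomial Killing field satisfying the Sklyanin condition if and only if there exists a non-zero Laurent polynomial $\Psi$, with coefficients in $C^\infty(\Omega,\opsl)$, such that $\Psi(\lambda)$ is a $\lambda$-field for all $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
With $\Gamma:=\mathrm{diag}(\gamma,1)$, we have
\begin{equation*}
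\alpha(\lambda,\gamma)=\Gamma^{-1}\alpha(\lambda/\gamma)\Gamma\qquad\text{and}\qquad K(\lambda,\gamma)=\gamma^{-1}\Gamma K(\lambda/\gamma)\Gamma.
\end{equation*}
For real $\lambda$ and $\gamma$, the matrix $K$ is real and symmetric, so that \eqref{Sklyanin} says that $K\Phi$ is Hermitian. Thus, when $\lambda$ and $\gamma$ are real and $\lambda/\gamma\in\Lambda$, equations \eqref{Killing} and \eqref{Sklyanin} hold at $(\lambda,\gamma)$ if and only if $\Gamma\Phi(\lambda,\gamma)\Gamma^{-1}$ is a $(\lambda/\gamma)$-field.

Given $\Phi$, choose a real $\gamma\neq0$ for which $\Phi(\cdot,\gamma)\neq0$, and set $\Psi(\lambda):=\Gamma\Phi(\gamma\lambda,\gamma)\Gamma^{-1}$. Given $\Psi$, set $\Phi(\lambda,\gamma):=\Gamma^{-1}\Psi(\lambda/\gamma)\Gamma$. Then \eqref{Killing} and \eqref{Sklyanin} hold over a non-empty open subset of $\R^2$ and, being identities between Laurent polynomials, they hold for all $\lambda,\gamma\in\C^*$.
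\end{proof}

\section{A change of variables}\label{Variables}

For $\lambda\in\Lambda$, denote
\begin{equation*}
c:=\lambda-\lambda^{-1}\neq0\qquad\text{and}\qquad\tau:=\lambda+\lambda^{-1}.
\end{equation*}
We define the \textsl{$\lambda$-coordinates} $w=(v,h,f,g)\in\R^2\times\C^2$ of the matrix $X=\left(\begin{smallmatrix}u&p\\ q&-u\end{smallmatrix}\right)$ by
\begin{equation}\label{Coordinates}
v:=\opIm(u),\quad h:=c\opRe(u),\quad f:=p-\overline{q}\quad\text{and}\quad g:=\lambda p-\lambda^{-1}\overline{q}.
\end{equation}
The map $X\mapsto w$ is an $\R$-linear isomorphism, whose inverse is given by
\begin{equation}\label{Inverse}
cX=\begin{pmatrix}h+icv&g-\lambda^{-1}f\\ \overline{g}-\lambda\overline{f}&-h-icv\end{pmatrix}.
\end{equation}

\begin{lemma}\label{Bulk}
The function $X:\Omega\to\opsl$ solves $dX=[X,\alpha(\lambda)]$ if and only if its $\lambda$-coordinates solve
\begin{align}
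8v_z-e^{-\omega}f-e^{\omega}\overline{g}&=0,\label{EI}\\
(e^{-\omega}f)_{\zb}+e^{-2\omega}v&=0,\label{EII}\\
(e^{\omega}g)_z+e^{2\omega}v&=0,\label{EIII}\\
4ih_z+e^{-\omega}g+e^{\omega}\overline{f}&=4\tau v_z,\label{EIV}\\
2(e^{-\omega}g)_{\zb}-ie^{-2\omega}h&=-\tau e^{-2\omega}v\quad\text{and}\label{EV}\\
2(e^{\omega}f)_z+ie^{2\omega}h&=-\tau e^{2\omega}v.\label{EVI}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{LaxPair}, the six components of $dX=[X,\alpha(\lambda)]$, three of which we conjugate, are
\begin{align*}
4u_z&=i(e^{-\omega}p-\lambda^{-1}e^{\omega}q),&4\overline{u}_z&=i(e^{-\omega}\overline{q}-\lambda e^{\omega}\overline{p}),\\
2(e^{-\omega}p)_{\zb}&=ie^{-2\omega}u,&2(e^{-\omega}\overline{q})_{\zb}&=ie^{-2\omega}\overline{u},\\
2(e^{\omega}p)_z&=i\lambda^{-1}e^{2\omega}u,&2(e^{\omega}\overline{q})_z&=i\lambda e^{2\omega}\overline{u}.
\end{align*}
Since $c\neq0$, the two equations $P$ and $Q$ of each row are together equivalent to $P-Q$ and $\lambda P-\lambda^{-1}Q$. Now,
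\begin{equation*}
u-\overline{u}=2iv,\quad\lambda u-\lambda^{-1}\overline{u}=h+i\tau v\quad\text{and}\quad\lambda^{-1}u-\lambda\overline{u}=-h+i\tau v.
\end{equation*}
The first row thus yields \eqref{EI} and \eqref{EIV}, the second yields \eqref{EII} and \eqref{EV}, and the third yields \eqref{EVI} and \eqref{EIII}.
\end{proof}

\begin{lemma}\label{Boundary}
For $X\in\opsl$, the matrix $K(\lambda)X$ is Hermitian if and only if the $\lambda$-coordinates of $X$ satisfy
\begin{equation}\label{BC}
\opIm(f)=4Bv,\qquad\opIm(g)=4Av\qquad\text{and}\qquad h=2(Af-Bg).
\end{equation}
\end{lemma}

\begin{proof}
With $a:=4(A-B\lambda)$ and $b:=4(A-B\lambda^{-1})$, we have
\begin{equation*}
H:=K(\lambda)X=\begin{pmatrix}au+cq&ap-cu\\ cu+bq&cp-bu\end{pmatrix}.
\end{equation*}
Since $a-b=-4Bc$ and $\lambda^{-1}a-\lambda b=-4Ac$,
\begin{align*}
\opIm(H_{11}+H_{22})&=c(\opIm(f)-4Bv),\\
\opIm(\lambda^{-1}H_{11}+\lambda H_{22})&=c(\opIm(g)-4Av)\quad\text{and}\\
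H_{12}-\overline{H}_{21}&=4(Af-Bg)-2h.
\end{align*}
As $c\neq0$, the left hand sides all vanish precisely when $H$ is Hermitian.
\end{proof}

Consequently, $X$ is a $\lambda$-field if and only if its $\lambda$-coordinates satisfy \eqref{EI}--\eqref{EVI} over $\Omega$ and \eqref{BC} along $\partial\Omega$. We abbreviate \eqref{EI}--\eqref{EVI} to
\begin{equation}\label{Pencil}
\mathcal{D}_0w=\tau\mathcal{D}_1v,
\end{equation}
where $\mathcal{D}_0$ and $\mathcal{D}_1$ are $\R$-linear differential operators. Neither these operators nor the conditions \eqref{BC} depend on $\lambda$.

\section{The Robin problem}\label{RobinProblem}

Let $E$ denote the space of periodic functions $v:\Omega\to\R$ such that
\begin{equation}\label{Robin}
\Delta v+\cosh(2\omega)v=0\ \text{over}\ \Omega\quad\text{and}\quad v_y=(Ae^\omega-Be^{-\omega})v\ \text{along}\ \partial\Omega.
\end{equation}

\begin{lemma}\label{Jacobi}
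The space $E$ is finite-dimensional and, for all $\lambda\in\Lambda$, it contains the coordinate $v$ of every periodic $\lambda$-field.
\end{lemma}

\begin{proof}
The first assertion is standard. Over the compact cylinder $\Omega/\ell\Z$, integration by parts and the trace inequality bound the $H^1$-norm of elements of $E$ by a fixed multiple of their $L^2$-norm. By Rellich's theorem, the $L^2$-unit ball of $E$ is then precompact, so that $E$ has finite dimension.

For the second, \eqref{EI}, \eqref{EII} and \eqref{EIII} give
\begin{equation*}
2\Delta v=8v_{z\zb}=(e^{-\omega}f)_{\zb}+\overline{(e^\omega g)_z}=-2\cosh(2\omega)v.
\end{equation*}
Along $\partial\Omega$, \eqref{EI} and \eqref{BC} give
\begin{equation*}
4v_y=-8\opIm(v_z)=e^{\omega}\opIm(g)-e^{-\omega}\opIm(f)=4(Ae^\omega-Be^{-\omega})v.\qedhere
\end{equation*}
\end{proof}

\section{The monodromy}\label{Monodromy}

\begin{lemma}\label{Existence}
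If $\omega$ satisfies the Durham boundary conditions, then there exists $\epsilon\in(0,1)$ such that, for all $\lambda\in(-\epsilon,0)$, there is a non-zero periodic $\lambda$-field.
\end{lemma}

\begin{proof}
Fix $\lambda\in\Lambda$. Since $\alpha(\lambda)$ is flat, there exists $G:\Omega\to\mathrm{SL}_2(\C)$ such that $dG=-\alpha(\lambda)G$. Since $\alpha(\lambda)$ is periodic, $G(z+\ell)=G(z)C$ for some constant $C\in\mathrm{SL}_2(\C)$. Define
\begin{equation*}
M(z):=G(z+\ell)G(z)^{-1}=G(z)CG(z)^{-1}\qquad\text{and}\qquad X:=i(M-M^{-1}).
\end{equation*}
Then $X=iG(C-C^{-1})G^{-1}$ is trace-free and periodic, and solves $dX=[X,\alpha(\lambda)]$. As $\opDet(C)=1$, it vanishes only if $C=\pm\opId$.

The $dx$-component of $\alpha(\lambda)$ is $\frac{i}{4}L$, where $L$ is the real matrix
\begin{equation*}
L:=\begin{pmatrix}-2\omega_y&\lambda^{-1}e^\omega+e^{-\omega}\\ \lambda e^\omega+e^{-\omega}&2\omega_y\end{pmatrix}.
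\end{equation*}
Hence, for any constant matrix $Z$,
\begin{equation}\label{Derivative}
(G^*ZG)_x=\frac{i}{4}G^*(L^tZ-ZL)G.
\end{equation}

We first take $Z$ to be the matrix $K=K(\lambda)$ of one of the boundary components. The $\lambda$-coordinates of $L$ are $c(0,-2\omega_y,-e^\omega,e^{-\omega})$, and they satisfy \eqref{BC} along this component by \eqref{Durham}. By Lemma \ref{Boundary}, $KL=L^tK$ there, and so $G^*KG$ is constant there. Comparing its values at $z$ and $z+\ell$ gives $M^*KM=K$. Thus $KM^{-1}=(KM)^*$, and $KX=i(KM-(KM)^*)$ is Hermitian. This applies to both components, so that $X$ is a $\lambda$-field.

We now take $Z$ to be $J:=\left(\begin{smallmatrix}0&1\\ -1&0\end{smallmatrix}\right)$. The matrix $JL=-L^tJ$ is real and symmetric, its first entry is $\lambda e^\omega+e^{-\omega}$, and
\begin{equation*}
\opDet(JL)=-\tau-2\cosh(2\omega)-4\omega_y^2.
\end{equation*}
Since $\omega$ and $\omega_y$ are bounded, there exists $\epsilon\in(0,1)$ such that $JL$ is positive-definite over $\Omega$ for all $\lambda\in(-\epsilon,0)$. For such $\lambda$, by \eqref{Derivative},
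\begin{equation*}
(iG^*JG)_x=\frac12G^*JLG
\end{equation*}
is positive-definite, so that $G^*JG$ is not periodic. It follows that $C\neq\pm\opId$, and therefore $X\neq0$.
\end{proof}

\section{Polynomial Killing fields}\label{Polynomial}

\begin{proof}[Proof of Theorem \ref{Main}]
Suppose that $\omega$ satisfies the Durham boundary conditions. Let $N:=\dim(E)$, and choose distinct $\lambda_0,\dots,\lambda_N\in(-\epsilon,0)$, where $\epsilon$ is as in Lemma \ref{Existence}. The numbers $\tau_j:=\lambda_j+\lambda_j^{-1}$ are then also distinct. For each $j$, let $w_j=(v_j,h_j,f_j,g_j)$ be the $\lambda_j$-coordinates of a non-zero periodic $\lambda_j$-field. By Lemma \ref{Jacobi}, there exist real numbers $r_0,\dots,r_N$, not all zero, such that
\begin{equation*}
r_0v_0+\dots+r_Nv_N=0.
\end{equation*}
For $\tau\in\R$, define
\begin{equation}\label{Interpolation}
w(\tau):=\sum_{j=0}^Nr_jw_j\prod_{k\neq j}(\tau-\tau_k),
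\end{equation}
and let $v(\tau)$ denote its first component. This polynomial is non-zero, since $w(\tau_j)\neq0$ whenever $r_j\neq0$. It satisfies \eqref{BC} along $\partial\Omega$, since each $w_j$ does. Moreover, as $\mathcal{D}_0w_j=\tau_j\mathcal{D}_1v_j$,
\begin{align*}
\mathcal{D}_0w(\tau)-\tau\mathcal{D}_1v(\tau)
&=\sum_{j=0}^Nr_j(\tau_j-\tau)\mathcal{D}_1v_j\prod_{k\neq j}(\tau-\tau_k)\\
&=-\prod_{k=0}^N(\tau-\tau_k)\;\mathcal{D}_1\bigg(\sum_{j=0}^Nr_jv_j\bigg)=0.
\end{align*}
For $\lambda\in\Lambda$, let $\Psi(\lambda)$ be the matrix with $\lambda$-coordinates $(\lambda-\lambda^{-1})w(\lambda+\lambda^{-1})$. By Lemmas \ref{Bulk} and \ref{Boundary}, $\Psi(\lambda)$ is a $\lambda$-field. It is given by the right hand side of \eqref{Inverse}, evaluated at $w(\lambda+\lambda^{-1})$, and is therefore a non-zero Laurent polynomial in $\lambda$. The required field is now provided by Lemma \ref{Reduction}.

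\medskip
Conversely, suppose that $\omega$ has a polynomial Killing field satisfying the Sklyanin condition, and let $\Psi$ be as in Lemma \ref{Reduction}. By \eqref{Coordinates}, the $\lambda$-coordinates of $\Psi(\lambda)$ form a non-zero Laurent polynomial
\begin{equation*}
\sum_{m\leq k}(v_m,h_m,f_m,g_m)\lambda^m,
\end{equation*}
where $k$ is chosen so that $(v_k,h_k,f_k,g_k)$ is not identically zero. Since \eqref{EI}--\eqref{EVI} and \eqref{BC} hold for all $\lambda\in\Lambda$, we may compare coefficients in them. The coefficient of $\lambda^{k+1}$ in \eqref{EVI} gives $v_k=0$. By \eqref{EII}, the function $\phi:=e^{-\omega}f_k$ is then holomorphic. The coefficients of $\lambda^k$ in \eqref{EI} and in the imaginary part of \eqref{EVI} give
\begin{equation*}
g_k=-e^{-\omega}\overline{\phi}\qquad\text{and}\qquad h_k=-2\opIm(\phi_z+2\omega_z\phi).
\end{equation*}
In particular, $\phi$ is not identically zero. Along $\partial\Omega$, the first relation of \eqref{BC} shows that $\phi$ is real. Hence so is $\phi_z=\phi_x$, and $h_k=2\omega_y\phi$ there. The third relation of \eqref{BC} now reads
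\begin{equation*}
(\omega_y-Ae^\omega-Be^{-\omega})\phi=0.
\end{equation*}
By Schwarz reflection, $\phi$ extends holomorphically across $\partial\Omega$, so that its zeros on $\partial\Omega$ are isolated. Thus \eqref{Durham} holds over a dense subset of $\partial\Omega$ and, by continuity, over all of it.
\end{proof}

\begin{remark}
The construction also bounds the degree. By \eqref{Interpolation} and \eqref{Inverse}, the field $\Psi$ obtained above is periodic and involves only the powers $\lambda^m$ with $|m|\leq N+1$, where $N$ is the dimension of the space of periodic solutions of \eqref{Robin}.
\end{remark}

\end{document}
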